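\documentclass[12pt,oneside]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\uF}{\underline{\mathbb{F}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\THH}{\mathrm{THH}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerlettered}{Theorem}
\newenvironment{lettered}[1]
{\renewcommand\theinnerlettered{#1}\innerlettered}
{\endinnerlettered}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
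\newtheorem{remark}[theorem]{Remark}

\title{Eilenberg Mac Lane spectra as equivariant\\ Thom spectra via Smith theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending work of Behrens, Hahn, and Wilson, Levy proved that $\uF_p$ is the free $\EE_\lambda$-algebra with a nullhomotopy of $p$ whenever $\lambda$ is a faithful $2$-dimensional representation of a $p$-group. We give a short deduction of this theorem from the nonequivariant one of Hopkins and Mahowald. The Snaith splitting and a Smith theory argument show that the Thom class is injective on the homology of geometric fixed points, and a dimension count shows that it is bijective. The $\EE_\lambda$-structure is used only to write down the map, and the cyclic and dihedral groups differ only in the count.
\end{abstract}

\tableofcontents

\section{Introduction}

The M\"obius bundle determines a double loop map $\Omega^2S^3\to\BO$, whose Thom spectrum Mahowald identified with $\FF_2$ \cite{Mah77}. Hopkins found the statement for an arbitrary prime, in which the M\"obius bundle is replaced by the $p$-local spherical fibration on the circle with monodromy $1-p$.

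\begin{theorem}[Hopkins--Mahowald, see {\cite[Theorem 4.18]{MNN15}}]\label{hm}
The double loop map $\Omega^2S^3\to\BGL_1(\SP_{(p)})$ determined by the unit $1-p$ has Thom spectrum $\FF_p$.
\end{theorem}

The Thom spectrum makes sense with a representation in place of $\RR^2$.

\begin{construction}
For a representation $\lambda$ of a finite group $G$, put $Y_\lambda=\Omega^\lambda S^{\lambda+1}$. The unit $1-p$ of $\pi_0^G\SP_{(p)}$ defines a map $S^{\lambda+1}\to \mathrm{B}^{\lambda}\BGL_1(\SP_{(p)})$. Applying $\Omega^\lambda$ gives a map $Y_\lambda\to\BGL_1(\SP_{(p)})$, and we write $X_{\lambda,p}$ for its Thom spectrum.
\end{construction}

Behrens and Wilson identified $X_{\lambda,2}$ with the Eilenberg Mac Lane spectrum $\uF_2$ of the constant Mackey functor when $\lambda$ is the regular representation of $C_2$ \cite{BW18}. They used equivariant Dyer--Lashof operations and the $C_2$-equivariant dual Steenrod algebra. Hahn and Wilson then treated cyclic $p$-groups of rotations, by constructing an extra multiplication on $X_{\lambda,p}$ \cite{HW20}. Levy simplified their proof and added the dihedral $2$-groups, arriving at the following result \cite[Theorem A]{Lev22}.

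\begin{lettered}{A}[Levy]
Suppose that $G$ is a finite $p$-group and that $\lambda$ is a faithful $2$-dimensional real representation of $G$. Then $X_{\lambda,p}$ and $\uF_p$ are equivalent as $\EE_\lambda$-algebras.
\end{lettered}

The purpose of this paper is to give a simpler proof. As in \cite{HW20,Lev22}, we take a map $f:X_{\lambda,p}\to\uF_p$ and induct on $G$, starting from Theorem \ref{hm}. The problem is then to show that the map $f^{\Phi G}$ on geometric fixed points is an equivalence.

The earlier proofs show that their comparison map is \emph{surjective}, which requires producing classes from some multiplicative structure. Levy makes $f^{\Phi G}$ a map of modules over an equivariant factorization homology, and shows that its source and target are free of rank $2$. This takes nonabelian Poincar\'e duality, the homotopy groups and Frobenius of $\THH(\FF_p)$ for rotation groups, and a calculation of norms for dihedral groups. A calculation in the Burnside ring shows that the generators are hit, and the regular representation of $C_2$ has an argument of its own.

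Our main observation is that \emph{injectivity} needs none of this. It is a consequence of the following general fact. Recall that the Frattini subgroup of $G$ is the intersection of its maximal proper subgroups.

\begin{lettered}{B}
Let $G$ be a nontrivial finite $p$-group, and let $f:X\to X'$ be a map of $G$-spectra that restricts to an equivalence on the Frattini subgroup. Suppose there is an equivalence of $\uF_p$-modules $\uF_p\otimes X\simeq\bigoplus_k\uF_p\otimes Z_k$ with each $Z_k$ a finite $G$-spectrum. Then $f^{\Phi G}$ is injective on mod $p$ homology.
\end{lettered}

For $X_{\lambda,p}$, the required sum decomposition comes from the Thom isomorphism and the Snaith splitting. It remains to see that the target of $f^{\Phi G}$ is no larger than its source.

\begin{lettered}{C}
Let $G$ and $\lambda$ be as in Theorem A, with $G$ nontrivial. For every $n$,
\[
\dim H_n(\uF_p^{\Phi G};\FF_p)\ \le\ \dim H_n(X_{\lambda,p}^{\Phi G};\FF_p)\ <\ \infty.
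\]
\end{lettered}

We prove Theorem B in Section \ref{sec:inj} and Theorem C in Section \ref{sec:count}, and combine them in Section \ref{sec:proof}.

\begin{remark}
Theorem B is a variant of the localization theorem of Smith theory \cite{Bor60,Qui71}, which recovers the mod $p$ cohomology of the fixed points of an elementary abelian $p$-group acting on a finite complex by inverting Euler classes in Borel cohomology. The Snaith splitting has been used in a related way by Carrick, Guillou, and Petersen, to show that $\mathrm{BP}_{\RR}\otimes\Sigma^\infty_+\Omega^\rho S^{\rho+1}$ is Borel complete for $\rho$ the regular representation of $C_2$ \cite[Proposition 8.5]{CGP25}. The proof in \cite{BW18} also ends with a comparison of sizes. The answers in Section \ref{sec:count} are known: see \cite{BW18,HW20} and \cite[Section 3]{Lev22} for the spaces $Y_\lambda^G$, and \cite{HK17} and \cite[Section 3]{Lev22} for the rings $\pi_*\uF_p^{\Phi G}$. We prove the little that we need of them directly.
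\end{remark}

Throughout, $G$-spectra are genuine, $\otimes$ is the smash product, and $F(-,-)$ is the function $G$-spectrum. A $G$-space is $G$-connected if the fixed points of every subgroup are connected. We write $E\cP$ for the universal space of the family of proper subgroups of $G$, and $\widetilde E\cP$ for the cofibre of $E\cP_+\to S^0$. Thus $X^{\Phi G}=(\widetilde E\cP\otimes X)^G$. This functor is symmetric monoidal and preserves colimits.

\section{Injectivity on geometric fixed points}\label{sec:inj}

We first list the general results that we quote. For a manifold $U$ and a based space $Z$, let $C(U;Z)$ be the space of finite subsets of $U$ labelled by points of $Z$, in which a point is deleted when its label is the basepoint. Let $\Conf_k(U)$ be the space of ordered $k$-tuples of distinct points. We need three facts about these spaces, in which $S^1$ has the trivial action and $V$ is any representation of a finite group $G$.

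\begin{enumerate}[label=(C\arabic*)]
\item There is a weak equivalence of $G$-spaces $C(V;S^1)\simeq\Omega^VS^{V+1}$ \cite[Theorem 1]{RS00}. In particular $\Omega^VS^{V+1}$ is $G$-connected, since labels can be moved to the basepoint.
\item (Snaith splitting, \cite[Section VII.5]{LMS86}) There is an equivalence of $G$-spectra
\[
\Sigma^\infty_+C(V;S^1)\simeq\bigoplus_{k\ge0}\Sigma^\infty\big(\Conf_k(V)_+\wedge_{\Sigma_k}(S^1)^{\wedge k}\big).
\]
The reason is that the left side is the free $\EE_V$-algebra on the unital spectrum $\SP\to\Sigma^\infty_+S^1\simeq\SP\oplus\Sigma\SP$, and so is the free $\EE_V$-algebra on the spectrum $\Sigma\SP$.
\item Nonequivariantly, if $U$ is the interior of a compact parallelizable $d$-manifold, then $C(U;S^1)\simeq\Map_*(U^+,S^{d+1})$, where $U^+$ is the one-point compactification \cite{McD75,Bod87}.
\end{enumerate}

We also use three formal properties of Thom spectra, for which see \cite[Chapters IX and X]{LMS86}, \cite[Section 4]{HW20}, and \cite{QZ25}. Let $X$ be the Thom spectrum of a based map $Y\to\BGL_1(\SP_{(p)})$, with $Y$ a $G$-connected $G$-space. The basepoint gives a unit $\SP\to X$.

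\begin{enumerate}[label=(T\arabic*)]
\item The construction commutes with restriction to subgroups, and $X^{\Phi G}$ is the Thom spectrum of a map $Y^G\to\BGL_1(\SP_{(p)})$.
\item (Thom isomorphism) A unital map from $X$ to a $p$-local commutative ring $G$-spectrum $R$ induces an equivalence of $R$-modules $R\otimes X\simeq R\otimes\Sigma^\infty_+Y$.
\item For any $\lambda$, the Thom spectrum $X_{\lambda,p}$ is the free $p$-local $\EE_\lambda$-algebra with a nullhomotopy of $p$ (compare \cite[Section 5]{BW18}).
\end{enumerate}

\begin{proposition}\label{split}
If there is a unital map $X_{\lambda,p}\to\uF_p$, then the $\uF_p$-module $\uF_p\otimes X_{\lambda,p}$ is equivalent to $\bigoplus_k\uF_p\otimes Z_k$ for some finite $G$-spectra $Z_k$.
\end{proposition}

\begin{proof}
By (T2), (C1), and (C2), it is enough to see that the summands in (C2) are finite. The space $\Conf_k(\lambda)$ is the complement in $\lambda^k$ of a finite, $(G\times\Sigma_k)$-invariant union of linear subspaces. It is therefore equivariantly homotopy equivalent to a finite $(G\times\Sigma_k)$-complex, and so $\Conf_k(\lambda)_+\wedge_{\Sigma_k}(S^1)^{\wedge k}$ is equivalent to a finite $G$-complex.
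\end{proof}

For the rest of this section, $G$ is a nontrivial finite $p$-group with Frattini subgroup $N$. The quotient $Q=G/N$ is a nontrivial elementary abelian $p$-group. We regard $EQ$ as a $G$-space, and consider the commutative $\uF_p$-algebra
\[
R=F(EQ_+,\uF_p).
\]

\begin{lemma}\label{nonzero}
The spectrum $R^{\Phi G}$ is a nonzero sum of shifts of $\FF_p$.
\end{lemma}

\begin{proof}
The ring map $\FF_p=\uF_p^G\to R^{\Phi G}$ makes it an $\FF_p$-module, so we need only show that its unit is nonzero. Let $V$ be the sum of the nontrivial complex characters of $Q$. Then $V^G=0$, while every maximal proper subgroup of $G$ fixes a nonzero vector. Hence $S^{\infty V}$ is a model for $\widetilde E\cP$, and
\[
\pi_0R^{\Phi G}=\colim_n\,[EQ_+\otimes S^{-nV},\uF_p]^G.
\]
Here $EQ_+\otimes S^{-nV}$ is inflated from $Q$, and the $Q$-spectrum $\uF_p^N$ is again $\uF_p$. So the $n$th group is $H^0(BQ^{-nV};\FF_p)\cong H^{n\dim_\RR V}(BQ;\FF_p)$, and the unit corresponds to the Euler class $\prod_{\chi\ne1}c_1(\chi)^n$. This is a product of nonzero elements in a polynomial subring of $H^*(BQ;\FF_p)$, so it is nonzero for every $n$.
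\end{proof}

\begin{proof}[Proof of Theorem B]
Extending scalars to $R$ gives $R\otimes X\simeq\bigoplus_kR\otimes Z_k$. Write $q_k$ for the projection to the $k$th summand. Since $Z_k$ is finite, it is dualizable, and
\[
R\otimes Z_k\simeq F(EQ_+,\uF_p\otimes Z_k).
\]
All cells of $EQ$ have orbit type $G/N$, and $f$ is an $N$-equivalence, so $EQ_+\otimes R\otimes f$ is a $G$-equivalence. By adjunction, each $q_k$ therefore extends over $R\otimes f$:
\[
\begin{tikzcd}
R\otimes X\ar[r,"R\otimes f"]\ar[d,"q_k"'] & R\otimes X'\ar[dl,dashed]\\
R\otimes Z_k. &
\end{tikzcd}
\]
Now apply $\pi_*((-)^{\Phi G})$. An element killed by $R\otimes f$ is killed by every $q_k$, and is thus zero, because this functor preserves sums. So $(R\otimes f)^{\Phi G}=R^{\Phi G}\otimes f^{\Phi G}$ is injective on homotopy groups. By Lemma \ref{nonzero}, this map has a shift of $\FF_p\otimes f^{\Phi G}$ as a summand.
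\end{proof}

\section{Counting geometric fixed points}\label{sec:count}

In this section $G$ is a nontrivial finite $p$-subgroup of $\Or(2)$, and $\lambda$ is its defining representation. Such a group is a cyclic group of rotations, or is generated by one reflection, or is dihedral of order at least $4$. In the last two cases $p=2$. Set
\[
\gamma_G=\frac1{1-t}\quad\text{if $G$ is cyclic},\qquad\qquad \gamma_G=\frac{1+t}{(1-t)^2}\quad\text{otherwise.}
\]
For a space or spectrum $Z$, let $h(Z)=\sum_n\dim H_n(Z;\FF_p)\,t^n$. Inequalities between power series are meant coefficientwise. By Theorem \ref{hm} and the Thom isomorphism, $h(\FF_p)=h(\Omega^2S^3)$, and this series has finite coefficients. Theorem C is then a consequence of the two statements
\[
h(X_{\lambda,p}^{\Phi G})=\gamma_G\cdot h(\FF_p),\qquad h(\uF_p^{\Phi G})\le\gamma_G\cdot h(\FF_p),
\]
which are Propositions \ref{source} and \ref{target} below.

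\subsection*{Thom spectra}

The following lemma supplies the Thom classes that we need.

\begin{lemma}\label{map}
There is a map of $\EE_\lambda$-algebras $f:X_{\lambda,p}\to\uF_p$, and there is a unital map $X_{\lambda,p}^{\Phi G}\to\FF_p$.
\end{lemma}

\begin{proof}
The spectrum $\uF_p$ is a $G$-commutative ring, hence an $\EE_\lambda$-algebra, and $p=0$ in it. So (T3) gives $f$. The spectrum $\uF_p^{\Phi G}$ is connective, and its $\pi_0$ is the quotient of $\FF_p$ by the transfers from proper subgroups. These transfers vanish, because all indices are divisible by $p$. The second map is $f^{\Phi G}$ followed by the truncation $\uF_p^{\Phi G}\to\FF_p$.
\end{proof}

\begin{proposition}\label{source}
The spectrum $X_{\lambda,p}^{\Phi G}$ is connective, its homology groups with $\ZZ_{(p)}$ coefficients are finitely generated, and $h(X_{\lambda,p}^{\Phi G})=\gamma_G\cdot h(\FF_p)$.
\end{proposition}

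\begin{proof}
By (C1), $Y_\lambda^G$ is equivalent to the space of $G$-invariant labelled configurations in $\lambda$. Such a configuration is the same as a labelled finite subset of $\lambda/G$. As an invariant configuration varies, the isotropy groups of its points cannot change, since otherwise two points of one orbit would collide. This gives the usual decomposition by orbit type (compare \cite{RS00}),
\[
C(\lambda;S^1)^G\cong\prod_UC(U;S^1),
\]
where $U$ runs over the connected components of the orbit type strata of $\lambda/G$.

By (C3), a point contributes the factor $S^1$, an open interval contributes $\Omega S^2$, and an open disk contributes $\Omega^2S^3$. An open annulus contributes $\Map(S^1,\Omega S^3)\simeq\Omega S^3\times\Omega^2S^3$. We obtain:
\begin{center}
\begin{tabular}{l|l|l}
$G$ & strata of $\lambda/G$ & $Y_\lambda^G$\\ \hline
rotations & origin, annulus & $S^1\times\Omega S^3\times\Omega^2S^3$\\
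one reflection & line, half plane & $\Omega S^2\times\Omega^2S^3$\\
dihedral & origin, two rays, sector & $S^1\times\Omega S^2\times\Omega S^2\times\Omega^2S^3$
\end{tabular}
\end{center}
Since $h(S^1)=1+t$, $h(\Omega S^2)=1/(1-t)$, and $h(\Omega S^3)=1/(1-t^2)$, each row gives $h(Y_\lambda^G)=\gamma_G\cdot h(\Omega^2S^3)$.

By (T1), $X_{\lambda,p}^{\Phi G}$ is a $p$-local Thom spectrum over $Y_\lambda^G$, which is equivalent to a complex with finitely many cells in each dimension. This proves the first two claims. Finally, Lemma \ref{map} and (T2) for the trivial group give $h(X_{\lambda,p}^{\Phi G})=h(Y_\lambda^G)$.
\end{proof}

\subsection*{Mackey functors}

For the target we need only an additive upper bound.

\begin{proposition}\label{target}
The spectrum $\uF_p^{\Phi G}$ is a connective $\FF_p$-module with $\sum_n\dim\pi_n(\uF_p^{\Phi G})\,t^n\le\gamma_G$. Consequently $h(\uF_p^{\Phi G})\le\gamma_G\cdot h(\FF_p)$.
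\end{proposition}

\begin{proof}
It is a module over $\uF_p^G=\FF_p$, and so a sum of shifts of $\FF_p$. The second claim thus follows from the first. For a $G$-space $E$, let $b(E)$ be the Poincar\'e series of $\pi_*^G(\uF_p\otimes E_+)$. The cofibre sequence
\[
(\uF_p\otimes E\cP_+)^G\to\FF_p\to\uF_p^{\Phi G}
\]
bounds the series in question by $1+t\,b(E\cP)$.

If $L$ is normal in $G$, then all cells of $E(G/L)$ have type $G/L$, and $\uF_p(G/L)=\FF_p$ with trivial action of $G/L$. The Bredon chain complex of $E(G/L)$ is therefore the mod $p$ cellular chain complex of $B(G/L)$, and $b(E(G/L))=h(B(G/L))$.

Let $N$ be the Frattini subgroup. If $G$ is cyclic, then $E\cP=E(G/N)$ and $G/N\cong C_p$. The bound is $1+t/(1-t)=\gamma_G$.

Otherwise $G/N\cong C_2\times C_2$, and $G$ has three maximal proper subgroups $M_1,M_2,M_3$. A proper subgroup lies either in $N$ or in exactly one $M_i$. Glue the mapping cylinders of the three maps $E(G/N)\to E(G/M_i)$ along their common source. The result has no $G$-fixed points, and has contractible fixed points for every proper subgroup, so it is a model for $E\cP$. Collapsing the three ends gives a cofibre sequence
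\[
\bigvee_{i=1}^3E(G/M_i)_+\to E\cP_+\to E(G/N)_+\wedge(S^1\vee S^1).
\]
Therefore
\[
1+t\,b(E\cP)\le1+\frac{3t}{1-t}+\frac{2t^2}{(1-t)^2}=\frac{1+t}{(1-t)^2}=\gamma_G.\qedhere
\]
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

We prove the theorem in a slightly stronger form.

\begin{lettered}{A}
Suppose that $G$ is a finite $p$-group and that $\lambda$ is a faithful $2$-dimensional real representation of $G$. Then every unital map of $G$-spectra $f:X_{\lambda,p}\to\uF_p$ is an equivalence. In particular, $X_{\lambda,p}$ and $\uF_p$ are equivalent as $\EE_\lambda$-algebras.
\end{lettered}

\begin{proof}
The last sentence follows by applying the first claim to the $\EE_\lambda$-algebra map provided by (T3), as in Lemma \ref{map}.

We induct on the order of $G$. For the trivial group, the source of $f$ is $\FF_p$ by Theorem \ref{hm}, and $f$ is nonzero on $\pi_0$, so it is an equivalence. Let $G$ be nontrivial. By induction, $f$ restricts to an equivalence on every proper subgroup, and it remains to show that $f^{\Phi G}$ is an equivalence.

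The Frattini subgroup is proper, so Proposition \ref{split} and Theorem B show that $f^{\Phi G}$ is injective on mod $p$ homology. By Theorem C it is bijective. Its cofibre is thus a spectrum with no mod $p$ homology. By Propositions \ref{source} and \ref{target}, this cofibre is also connective and $p$-local, with finitely generated $\ZZ_{(p)}$-homology groups. It vanishes by Nakayama's lemma and the Hurewicz theorem.
\end{proof}

\begin{remark}
Levy also phrases the theorem for all groups at once, as the statement that the Thom class of the $\Or(2)$-spectrum $X_{\lambda,p}$ is a $p$-cyclonic equivalence, or a real $2$-cyclonic one when $p=2$. This means that it restricts to an equivalence on every finite $p$-subgroup of $\Or(2)$. Each restriction is a unital map, so this form follows as well.
\end{remark}

\begin{remark}
In the inductive step, faithfulness of $\lambda$ is used only in the count. For example, let $G=C_p$ act trivially on $\lambda=\RR^2$. Theorem B still shows that $f^{\Phi G}$ is injective on homology. But $\lambda/G$ now has a single stratum, so $Y_\lambda^G=\Omega^2S^3$, and the source is too small by the factor $1/(1-t)$.
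\end{remark}

\end{document}
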